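\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\title{\bf Domains with Einstein Bergman metrics without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a bounded domain in $\bC^n$, not assumed pseudoconvex, whose Bergman metric is Einstein. We prove two uniformization theorems. The first needs no boundary regularity: if the Bergman invariant of $D$ is constant and the representative map at one point is univalent, then the invariant is at most that of the ball, with equality exactly when $D$ is biholomorphic to the ball less a Bergman-negligible subset. The second needs no univalence: if $n\ge2$ and the boundary is real-analytic, then $D$ is biholomorphic to the ball.
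\end{abstract}

\section{Introduction}

Let $D\subset\bC^n$ be a bounded domain with Bergman kernel $K=K_D$ and Bergman metric $g_{i\bar j}=\partial_i\partial_{\bar j}\log K$. Its Bergman invariant is
$$
J_D=\frac{\det(g_{i\bar j})}{K},\qquad\text{and}\qquad J_{\bB^n}\equiv c_n:=\frac{(n+1)^n\pi^n}{n!}.
$$
The Ricci tensor is $-g_{i\bar j}-\partial_i\partial_{\bar j}\log J_D$, so $g$ is Einstein whenever $J_D$ is constant.

Lu \cite{L65} showed that the ball is the only bounded domain whose Bergman metric is complete and of constant holomorphic sectional curvature. Completeness was weakened by Dong--Wong \cite{DW22}, replaced by pseudoconvexity in the work of Huang--Li \cite{HL24}, and then dropped. Call a closed subset of a domain \emph{Bergman-negligible} if it has measure zero and all $L^2$-holomorphic functions on its complement extend across it.

\begin{thmA}[Ebenfelt--Treuer--Xiao \cite{ETX25}]
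The Bergman metric of a bounded domain has constant holomorphic sectional curvature if and only if the domain is biholomorphic to $\bB^n$ less a Bergman-negligible subset.
\end{thmA}

The conjectures of Cheng and Yau concern the much weaker Einstein condition, which does not determine the metric locally. The strongly pseudoconvex case was settled by Fu--Wong \cite{FW97}, Nemirovski--Shafikov \cite{NS06} and Huang--Xiao \cite{HX21}. The real-analytic pseudoconvex case is due to Hsiao--Huang--Li \cite{HHL26}, and the smooth case followed.

\begin{thmB}[Hsiao--Huang--Li--Shao \cite{HHLS26}]
A bounded pseudoconvex domain in $\bC^n$, $n\ge2$, with $C^\infty$ boundary and Einstein Bergman metric is biholomorphic to $\bB^n$.
\end{thmB}

Some hypothesis is needed, since every bounded homogeneous domain has constant $J_D$. See \cite[\S1.1]{HHLS26} for a non-homogeneous example proposed by Bakkacha.

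Theorem B uses smoothness and pseudoconvexity of the whole boundary, while Theorem A uses neither. In this paper we ask how far these assumptions can be removed in the Einstein case.

For $p\in D$, let $Z_p=\{z\in D:K(z,p)=0\}$. After a linear change of coordinates, $g(p)$ is the identity matrix. The Bergman representative map $T_p:D\setminus Z_p\to\bC^n$ then has components
\begin{equation}\label{T}
T_{p,j}(z)=\frac{\partial}{\partial\bar w_j}\Big|_{w=p}\log\frac{K(z,w)}{K(w,w)}.
\end{equation}
When $D$ is the ball, the image of $T_p$ is
$$
B=\{\xi\in\bC^n:|\xi|^2<n+1\}.
$$
Our first result is as follows.

\begin{theorem}\label{main}
Let $D\subset\bC^n$ be a bounded domain on which $J_D$ is constant. Suppose that, for some $p\in D$, the map $T_p$ is one-to-one on $T_p^{-1}(B)$. Then
$$
J_D\le c_n.
$$
Equality holds if and only if $D$ is biholomorphic to $\bB^n$ less a Bergman-negligible subset.
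\end{theorem}

\begin{remark}
We comment on the hypothesis and the method.
\begin{enumerate}
\item The univalence hypothesis is biholomorphically invariant. It holds for representative domains in the sense of Bergman. These include circular domains containing their center and, up to biholomorphism, all bounded homogeneous domains (see \cite{IK10}).
\item We shall see that $J_D$ is the volume of the image of $T_p$, counted with multiplicity. Theorem \ref{main} is thus a noncompact counterpart of the theorem that projective space has the largest volume among K\"ahler--Einstein Fano manifolds (Berman--Berndtsson \cite{BB17} under a symmetry assumption, Fujita \cite{Fu18} in general). As there, a moment condition is converted into a volume bound. Here the condition comes from the reproducing property.
\end{enumerate}
\end{remark}

The equality case can be detected near a single boundary point, as in the theorem of Wong and Rosay.

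\begin{definition}
A point $q\in\partial D$ is \emph{spherically extreme} if $D$ has $C^2$ boundary near $q$ and lies in a Euclidean ball whose boundary contains $q$.
\end{definition}

Every bounded domain with $C^2$ boundary has such a point.

\begin{cor}\label{cor1}
Let $D\subset\bC^n$, $n\ge2$, be a bounded domain with a spherically extreme boundary point. The following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item The Bergman metric of $D$ is Einstein, and $T_p$ is one-to-one for some $p\in D$;
\item $D$ is biholomorphic to $\bB^n$ less a Bergman-negligible subset.
\end{enumerate}
\end{cor}

Our second result has no univalence hypothesis. It removes pseudoconvexity from the theorem of Hsiao--Huang--Li and allows an arbitrary compact set to be deleted.

\begin{theorem}\label{analytic}
Let $\Omega\subset\bC^n$, $n\ge2$, be a bounded domain with connected real-analytic boundary. Let $E\subset\Omega$ be a compact set, possibly empty, such that $D=\Omega\setminus E$ is connected. The following are equivalent:
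\begin{enumerate}[{\rm(1)}]
\item The Bergman metric of $D$ is Einstein;
\item $\Omega$ is biholomorphic to $\bB^n$, and $E$ has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor2}
A bounded domain in $\bC^n$, $n\ge2$, with real-analytic boundary has an Einstein Bergman metric if and only if it is biholomorphic to $\bB^n$.
\end{cor}

These results fall short of the statement one would like, namely Corollary \ref{cor1} without univalence. That statement is not proved here, even for $C^\infty$ boundaries. Proposition \ref{identity} below gives an exact formula in which multiple covering of $B$ is the only contribution of the unfavorable sign.

Section \ref{prelim} lists the known results that we use. Theorem \ref{main} is proved in Section \ref{secmain}, and Corollary \ref{cor1} in Section \ref{seccor}. Section \ref{secan} contains the proofs of Theorem \ref{analytic} and Corollary \ref{cor2}.

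\section{Preliminaries}\label{prelim}

\subsection{Comparison and boundary behavior of Bergman kernels}

If $D'\subset D''$, then $K_{D'}-K_{D''}$ is a positive semidefinite kernel on $D'$, because restriction is a contraction of Bergman spaces. Locally uniform convergence of Bergman kernels on the diagonal implies convergence of all derivatives, by the Cauchy--Schwarz inequality, Montel's theorem and polarization.

\begin{thm}[Kim--Zhang \cite{KZ16}]\label{KZ}
Let $z_k\in D$ converge to a spherically extreme point of $\partial D$. Then there are holomorphic embeddings $f_k:D\to\bB^n$ with $f_k(z_k)=0$ and $f_k(D)\supset s_k\bB^n$, where $s_k\to1$.
\end{thm}

For a positive function $u$, put
$$
\mathcal J(u)=u^{n+1}\det\big(-\partial_i\partial_{\bar j}\log u\big).
$$
A smoothly bounded strongly pseudoconvex domain $G$ has a defining function $r$, positive in $G$, with $\mathcal J(r)=1+O(r^{n+1})$. For smooth $\eta$ one has \cite{Fe76}
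\begin{equation}\label{feff}
\mathcal J(r+\eta r^3)=\mathcal J(r)+3(n-1)\eta r^2+O(r^3).
\end{equation}

\begin{thm}\label{expansion}
Let $G$ and $r$ be as above, with $n\ge2$.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Fefferman \cite{Fe74}; see also \cite{En01})} There are $\varphi,\psi\in C^\infty(\overline G)$ such that
$$K_G=\frac{n!}{\pi^n}\big(\varphi r^{-n-1}+\psi\log r\big).$$
If $G_0\subset G$ is another such domain which coincides with $G$ near $q\in\partial G$, then $K_{G_0}(z,z)-K_G(z,z)$ is smooth up to the boundary near $q$.
\item {\rm(Christoffers \cite{Ch80}; see \cite{HX21})} If $n\ge3$, then $\varphi=1+ar^2$ with $a$ smooth, and $a$ vanishes at a boundary point exactly when the Chern--Moser tensor does.
\item {\rm(Burns, Graham \cite{Gr87})} If $n=2$ and $\psi$ vanishes to infinite order on an open piece of $\partial G$, then that piece is spherical.
\end{enumerate}
\end{thm}

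\subsection{Domains with spherical boundary points}

An $h$-extendible boundary point of a pseudoconvex domain has a weighted homogeneous polynomial model $\mathcal D$. The origin is an $h$-extendible point of $\partial\mathcal D$ with the same multitype.

\begin{thm}\label{known}
Let $\Omega\subset\bC^n$, $n\ge2$, be a pseudoconvex domain with smooth boundary.
\begin{enumerate}[{\rm(a)}]
\item {\rm(\cite[Appendix II]{HHL26}; see \cite[\S1.1]{HHLS26})} Suppose that $\partial\Omega$ is spherical at its strongly pseudoconvex points and has a weakly pseudoconvex point of finite type. Then it has a weakly pseudoconvex $h$-extendible point.
\item {\rm(\cite[Theorem 1.4]{HHL26})} If $\Omega$, possibly unbounded, has a weakly pseudoconvex $h$-extendible boundary point, then its Bergman metric is not Einstein.
\item {\rm(Scaling; Boas--Straube--Yu \cite{BSY95}, see also \cite[\S3]{HHL26})} Let $\Omega$ be bounded, let $q$ be $h$-extendible with model $\mathcal D$, and let $U$ be a small neighborhood of $q$. Under the weighted dilations at $q$, the Bergman kernels of both $\Omega$ and $\Omega\cap U$ converge locally uniformly to $K_{\mathcal D}>0$.
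\item {\rm(Nemirovski--Shafikov \cite{NS06})} If $\Omega$ is bounded and strongly pseudoconvex with spherical boundary, then its universal cover is $\bB^n$.
\end{enumerate}
\end{thm}

We also use the theorem of Diederich--Forn\ae ss \cite{DF78} that a compact real-analytic subset of $\bC^n$ contains no germ of a complex curve. In particular, a compact real-analytic hypersurface is of finite type.

\subsection{The projective Schwarzian}\label{schwarzian}

Let $n\ge2$, and let $F$ be a local biholomorphism from $\bC^n$ to $\bP^n$. In an affine chart of the target, define $\Gamma^c_{ab}$ by $\partial_a\partial_bF=\Gamma^c_{ab}\partial_cF$, with summation over repeated indices. The Schwarzian of $F$ is the trace-free part
$$
S^c_{ab}=\Gamma^c_{ab}-\frac{1}{n+1}\big(\delta^c_a\Gamma^d_{db}+\delta^c_b\Gamma^d_{da}\big).
$$
The following facts are classical (see \cite{Yo87}). Two maps have the same Schwarzian exactly when they differ by a projective transformation. A holomorphic, symmetric, trace-free array $S$ is locally a Schwarzian exactly when its projective curvature vanishes. This is a system of polynomial equations in $S$ and its derivatives, and we call its solutions \emph{flat}.

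\section{Proof of Theorem \ref{main}}\label{secmain}

In this section $J_D$ is a constant $J$, and $g(p)$ is the identity matrix. Hence $K(p,p)=1/J$. We write $T=T_p$ and
$$
N(\xi)=\#\{z\in D\setminus Z_p:T(z)=\xi\},\qquad \sigma(\xi)=n+1-|\xi|^2.
$$
Lebesgue measure is denoted by $m$.

\subsection{Moment data of the representative map}

The Jacobian formula in the next lemma is familiar for homogeneous domains (see \cite{IK10}).

\begin{lem}\label{moments}
On $D\setminus Z_p$ we have $\det T'(z)=JK(z,p)$. Moreover,
\begin{equation}\label{mom}
\int_{\bC^n}N\,dm=J,\qquad \int_{\bC^n}|\xi|^2N\,dm=nJ.
\end{equation}
\end{lem}

\begin{proof}
The equation $J_D=J$ says that
\begin{equation}\label{MA}
\det\begin{pmatrix}K&K_{\bar j}\\K_i&K_{i\bar j}\end{pmatrix}=JK^{n+2}
\end{equation}
on the diagonal. Both sides are holomorphic in $(z,\bar w)$, so the equation holds on $D\times D$. Where $K(z,w)\ne0$, it reads
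$$
\det\big(\partial_{z_i}\partial_{\bar w_j}\log K(z,w)\big)=JK(z,w).
$$
Setting $w=p$ gives the formula for $\det T'$. In particular, $T$ is locally biholomorphic. By the area formula,
\begin{equation}\label{area}
\int_{\bC^n}fN\,dm=J^2\int_{D\setminus Z_p}f(T(z))\,|K(z,p)|^2\,dm(z)
\end{equation}
for every Borel function $f\ge0$. Since $Z_p$ has measure zero, the choice $f=1$ gives $J^2K(p,p)=J$.

Next, by \eqref{T},
$$
T_j(z)K(z,p)=K_{\bar j}(z,p)-\frac{K_{\bar j}(p,p)}{K(p,p)}K(z,p).
$$
The functions $K(\cdot,p)$ and $K_{\bar j}(\cdot,p)$ belong to $A^2(D)$ and represent the functionals $h\mapsto h(p)$ and $h\mapsto\partial_jh(p)$. Consequently,
$$
\|T_jK(\cdot,p)\|^2=K_{j\bar j}(p,p)-\frac{|K_{\bar j}(p,p)|^2}{K(p,p)}=K(p,p)\,g_{j\bar j}(p)=\frac1J.
$$
Taking $f=|\xi|^2$ in \eqref{area} gives the second identity in \eqref{mom}.
\end{proof}

\begin{pro}\label{identity}
With no assumption on the multiplicity $N$,
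\begin{equation}\label{defect}
c_n-J=\int_B(1-N)\,\sigma\,dm+\int_{\bC^n\setminus B}N\,|\sigma|\,dm.
\end{equation}
In particular, if $N\le k$ on $B$, then $J\le kc_n$.
\end{pro}

\begin{proof}
By \eqref{mom}, the function $N\sigma$ is integrable, with integral $(n+1)J-nJ=J$. The ball $B$ has volume $c_n$, and the mean of $|\xi|^2$ over $B$ is $n$. Thus $\int_B\sigma\,dm=c_n$. Subtracting gives \eqref{defect}, since $\sigma\le0$ outside $B$. Finally, if $N\le k$ on $B$, then $J\le\int_BN\sigma\,dm\le kc_n$.
\end{proof}

\subsection{The case of equality}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By hypothesis $N\le1$ on $B$. Both integrands in \eqref{defect} are then nonnegative, so $J\le c_n$. If $D$ is biholomorphic to the ball less a Bergman-negligible subset, then $J=c_n$ by invariance.

Suppose conversely that $J=c_n$. By \eqref{defect}, $N=0$ almost everywhere outside $B$. The set $W=T(D\setminus Z_p)$ is open, so $W\subset B$. Hence $T$ is a biholomorphism from $D\setminus Z_p$ onto the domain $W$.

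The proper analytic set $Z_p$ is removable for $L^2$-holomorphic functions. It follows that $J_W\equiv c_n$. Since $T(p)=0$ and $\det T'(p)=1$, we also have
$$
K_W(0,0)=K(p,p)=\frac1{c_n}=K_B(0,0).
$$
The function $v=\log(K_W/K_B)$ is therefore nonnegative on $W$ and vanishes at $0$. Subtracting the equations $\det g_W=c_nK_W$ and $\det g_B=c_nK_B$ gives
$$
a^{i\bar j}v_{i\bar j}=c_nK_B(e^v-1)=bv.
$$
Here $(a^{i\bar j})$ is the integral over $t\in[0,1]$ of the cofactor matrix of $tg_W+(1-t)g_B$, and $b$ is a positive smooth function. The matrix $(a^{i\bar j})$ is smooth and positive definite. The strong maximum principle gives $v\equiv0$.

Thus $g_W=g_B$ on $W$. The Bergman metric of $D$ has constant holomorphic sectional curvature off $Z_p$, and by continuity everywhere. Theorem A completes the proof.
\end{proof}

\section{Proof of Corollary \ref{cor1}}\label{seccor}

\begin{lem}\label{value}
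Let $D\subset\bC^n$, $n\ge2$, be a bounded domain with a spherically extreme point $q$. If its Bergman metric is Einstein, then $J_D\equiv c_n$.
\end{lem}

\begin{proof}
Enlarge the supporting ball at $q$. It then touches $\overline D$ only at $q$, and its curvature is strictly smaller than the principal curvatures of $\partial D$ there. Hence all points of $\partial D$ in some neighborhood $U$ of $q$ are spherically extreme.

Let $z_k$ tend to one of these points, and take $f_k$ from Theorem \ref{KZ}. On $s_k\bB^n$,
$$
K_{\bB^n}\le K_{f_k(D)}\le K_{s_k\bB^n},
$$
so $K_{f_k(D)}\to K_{\bB^n}$ with all derivatives. Thus $J_D(z_k)\to c_n$, and the Einstein constant equals that of the ball, which is $-1$. Therefore $\log J_D$ is pluriharmonic.

Let $H$ be a complex hyperplane parallel and close to the complex tangent hyperplane at $q$. Then $H\cap\overline D\subset U$. On $H\cap D$ the function $\log J_D$ is harmonic with boundary value $\log c_n$, and so equals $\log c_n$. These slices fill an open subset of $D$. By real-analyticity, $J_D\equiv c_n$.
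\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor1}}]
Lemma \ref{value} and Theorem \ref{main} show that (1) implies (2). The converse holds because the ball satisfies (1), and (1) is preserved by biholomorphisms and by deleting a Bergman-negligible subset.
\end{proof}

\section{Proof of Theorem \ref{analytic} and Corollary \ref{cor2}}\label{secan}

Let $\Omega$, $E$ and $D$ be as in Theorem \ref{analytic}, and put $M=\partial\Omega$. By Hartogs' theorem, holomorphic functions on $D$ extend to $\Omega$. The maximum principle and the mean value inequality give a constant $C$ such that
\begin{equation}\label{norms}
\|h\|_{L^2(D)}\le\|h\|_{L^2(\Omega)}\le C\|h\|_{L^2(D)}
\end{equation}
for all of them. If $E$ has measure zero, then $K_D=K_\Omega$. Hence (2) implies (1).

From now on we assume (1). Let $q$ be a point of $M$ farthest from the origin. It is spherically extreme, so $J_D\equiv c_n$ by Lemma \ref{value}.

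\subsection{Sphericity near an extreme point}

We first localize the kernel by comparison with convex domains. The rest of the argument is that of Fu--Wong \cite{FW97} and Huang--Xiao \cite{HX21}.

\begin{lem}\label{sph}
The hypersurface $M$ is spherical near $q$.
\end{lem}

\begin{proof}
There are smoothly bounded strongly convex domains $G_0\subset D\subset G$ which coincide with $D$ near $q$. For $G_0$, round off a small cap of $D$ at $q$.

To construct $G$, translate so that $0\in D$, and let $s$ be the support function of $D$. Near the outer normal $\nu$ at $q$, it is smooth with Hessian of rank $2n-1$. Take a ball tangent to $M$ at $q$ which contains $\overline D\setminus\{q\}$, and shrink it slightly. Its support function $s'$ satisfies $s'(\nu)<s(\nu)$, while $s'>s$ outside a small conic neighborhood of $\nu$. A homogeneous regularized maximum of $s$ and $s'$ is the support function of the required $G$.

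Put $h=K_D-K_G$ and $H=K_{G_0}-K_G$. Both $h$ and $H-h$ are positive semidefinite kernels on $G_0$. Hence, on the diagonal,
$$
|\partial^\alpha\bar\partial^\beta h|^2
\le(\partial^\alpha\bar\partial^\alpha h)(\partial^\beta\bar\partial^\beta h)
\le(\partial^\alpha\bar\partial^\alpha H)(\partial^\beta\bar\partial^\beta H).
$$
By Theorem \ref{expansion}(a), every derivative of $h$ is bounded near $q$. So $h$ is smooth up to $M$ there, and
\begin{equation}\label{KD}
K_D=\frac{n!}{\pi^n}\big(\tilde\varphi\,r^{-n-1}+\psi\log r\big),\qquad \tilde\varphi-\varphi\in r^{n+1}C^\infty,
\end{equation}
where $r,\varphi,\psi$ belong to $G$.

Let $n\ge3$, and set $u=(\pi^nK_D/n!)^{-1/(n+1)}$. Then $\mathcal J(u)=J_D/c_n=1$. By \eqref{KD} and Theorem \ref{expansion}(b),
$$
u=r-\frac{a}{n+1}r^3+O(r^4),
$$
and this expansion may be differentiated twice. Formula \eqref{feff} gives
$$
1=\mathcal J(u)=1-\frac{3(n-1)}{n+1}\,ar^2+o(r^2).
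$$
Thus $a=0$ on $M$ near $q$, and the Chern--Moser tensor vanishes there.

Let $n=2$, and substitute \eqref{KD} in \eqref{MA}. Both sides become polynomials in $\log r$ with coefficients in $r^{-k}C^\infty$ for some $k$. In such an identity, corresponding coefficients agree to infinite order at $r=0$. The left side has degree at most three. On the right, the coefficient of $(\log r)^4$ is a nonzero multiple of $\psi^4$. So $\psi$ vanishes to infinite order, and Theorem \ref{expansion}(c) applies.
\end{proof}

\subsection{Propagation along the boundary}

The next proposition is close to the continuation theorems of Hill--Shafikov \cite{HS05} and Mir--Zaitsev \cite{MZ21}. We give a direct proof, using the classical fact that the Segre varieties of the sphere are hyperplanes.

\begin{pro}\label{prop}
The domain $\Omega$ is pseudoconvex, and $M$ is spherical at each of its strongly pseudoconvex points.
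\end{pro}

\begin{proof}
Fix $x\in M$, and let $\rho(z,\zeta)$ be the complexification of a defining function near $(x,\bar x)$. After permuting coordinates, $\rho_{z_n}$ and $\rho_{\zeta_n}$ are nonzero. We parametrize $\{\rho=0\}$ by $(z,\zeta')\in U\times U'$, where $U\subset\bC^n$ and $U'\subset\bC^{n-1}$ are polydiscs. We take $U$ so small that this chart contains $(z,\bar z)$ for all $z\in M\cap U$.

Subscripts on $\rho$ will denote $z$-derivatives. The vectors $X_j=\partial_j-(\rho_j/\rho_n)\partial_n$, $j<n$, span the tangent spaces of the Segre varieties. Consider the linear system
\begin{equation}\label{segre}
\big(\rho_{ab}-\rho_cS^c_{ab}(z)\big)X_j^aX_k^b=0,\qquad j,k<n,\quad\zeta'\in U',
\end{equation}
for a symmetric trace-free array $S(z)$. The system does not depend on the choice of $\rho$ or of the spanning vectors.

\smallskip
\emph{Step 1: a solution near $q$.} By Lemma \ref{sph} and real-analyticity, there is a local biholomorphism $F$ at $q$ taking $M$ into the sphere. It takes Segre varieties into hyperplanes. Thus $\rho(\cdot,\zeta)$ is a unit times an affine function of $F$. Differentiating twice in directions tangent to its zero set shows that the Schwarzian of $F$ solves \eqref{segre} near $(q,\bar q)$.

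\smallskip
\emph{Step 2: a flat solution on an open subset of a chart extends meromorphically to $U$.} Since $M$ is connected and real-analytic, its Levi-nondegenerate points are dense. Choose one, $z_0\in M\cap U$. As $\zeta'$ varies, the lines spanned by the covectors $\rho_z(z_0,\zeta)$ fill an open subset of projective space.

Suppose that $S$ solves the homogeneous system at $z_0$. Then $\theta(S(X,X))=0$ whenever $\theta(X)=0$, for an open set of covectors $\theta$, and hence for all $\theta$. So $S(X,X)$ is always a multiple of $X$. This means $S(X,X)=\ell(X)X$ with $\ell$ linear, and since $S$ is trace-free, $S=0$.

We can therefore select finitely many of the equations \eqref{segre}, with fixed values of $\zeta'$, forming a square system that is invertible at $z_0$. Cramer's rule gives a meromorphic solution $\widetilde S$ of this square system on $U$.

Now let $S$ be a flat holomorphic solution of \eqref{segre} on a nonempty open product subset of $U\times U'$. By analyticity in $\zeta'$, it solves \eqref{segre} for all $\zeta'\in U'$, so it agrees with $\widetilde S$. By the identity theorem, $\widetilde S$ is flat and solves the full system on $U\times U'$.

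\smallskip
\emph{Step 3: continuation of $F$.} Apply Step 2 along chains of charts, starting from Step 1. The solution in each chart is unique, so we obtain a flat meromorphic $S$ near all of $M$. Let $V$ be its polar set.

By Diederich--Forn\ae ss, $M$ contains no piece of a complex hypersurface. The real-analytic set $V\cap M$ thus has codimension at least two in $M$, and $M\setminus V$ is connected and dense.

Near each point of $M\setminus V$, the array $S$ is the Schwarzian of a local biholomorphism into $\bP^n$, unique up to a projective transformation. Hence $F$ continues as a local biholomorphism along every path in $M\setminus V$. By real-analyticity, each continuation takes $M$ into the sphere. By continuity, it takes the side of $\Omega$ into the ball.

So $\Omega$ is strongly pseudoconvex and spherical at every point of $M\setminus V$. By density, the Levi form is nonnegative on $M$. Likewise, the Chern--Moser tensor (Cartan's tensor if $n=2$) vanishes at all strongly pseudoconvex points.
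\end{proof}

\subsection{Finishing the proof}

\begin{proof}[{\bf Proof of Theorem \ref{analytic}}]
We first show that $\Omega$ is strongly pseudoconvex. Suppose not. Since $M$ is of finite type, Proposition \ref{prop} and Theorem \ref{known}(a) give a weakly pseudoconvex $h$-extendible point. Let $\mathcal D$ be its model, and let $U$ be a small neighborhood of the point, disjoint from $E$. On $\Omega\cap U$,
$$
K_\Omega\le K_D\le K_{\Omega\cap U}.
$$
By Theorem \ref{known}(c), the dilates of $K_D$ converge to $K_{\mathcal D}$ with all derivatives. The equation $\det g=c_nK$ passes to the limit, so the Bergman metric of $\mathcal D$ is Einstein. This contradicts Theorem \ref{known}(b), applied to $\mathcal D$.

By \eqref{norms}, the kernel $K_D$ extends to $\Omega\times\Omega$. It is the reproducing kernel of $A^2(\Omega)$ for an equivalent norm. The extremal characterizations of the kernel and the metric show that the extended metric $g_D$ is uniformly comparable to $g_\Omega$. Hence it is complete on $\Omega$. By analyticity, it is Einstein there with constant $-1$.

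By Theorem \ref{known}(d), the Bergman metric of the ball descends to a complete K\"ahler--Einstein metric on $\Omega$ with the same constant. Such a metric is unique \cite{CY80}. Thus $g_D$ has constant holomorphic sectional curvature. Theorem A gives a biholomorphism $f:D\to\bB^n\setminus E'$, with $E'$ Bergman-negligible.

The map $f$ extends to $\Omega$ by Hartogs' theorem, and $f(\Omega)\subset\bB^n$ by the maximum principle. Its inverse is bounded, so it extends to a holomorphic map $\bB^n\to\overline\Omega$. Composing with a plurisubharmonic defining function of $\Omega$ shows that this map takes values in $\Omega$. The two extensions are mutually inverse by the identity theorem. So $f:\Omega\to\bB^n$ is a biholomorphism, and $E=f^{-1}(E')$ has measure zero.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor2}}]
Let $D$ be a bounded domain with real-analytic boundary. Let $\Omega$ be the domain enclosed by its outer boundary component, and put $E=\Omega\setminus D$. The set $E$ is compact, and it is either empty or has interior points. If $g_D$ is Einstein, Theorem \ref{analytic} shows that $E$ is empty and that $D=\Omega$ is biholomorphic to $\bB^n$. The converse follows from invariance.
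\end{proof}

\end{document}
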